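\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Semisimplicity for isotropic Grassmannians]
{Semisimplicity of the small quantum cohomology of isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the small quantum cohomology of a symplectic or orthogonal
Grassmannian of isotropic $k$-planes is semisimple, apart from finitely many
Grassmannians for each $k$, and with no exceptions for $k\le4$. The answer is a
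condition on the residues of $k$ modulo the odd divisors of the Fano index. In
particular the rings of $\IG(3,2n)$, $\OG(3,2n)$ and $\OG(4,2n+1)$ are always
semisimple, while the semisimple cases have density zero among all isotropic
Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P$ be a generalized Grassmannian, that is, a rational homogeneous space
of Picard rank one. Its small quantum cohomology is a graded $\C[q]$-algebra, in
which the degree of $q$ is the Fano index $r$. All specializations at $q\ne0$ are
isomorphic, and we write $\QH(X)$ for any one of them. The problem of deciding
when $\QH(X)$ is semisimple goes back to Chaput, Manivel and Perrin \cite{CMP},
and is Question~1.1 in the recent paper of Holmes and Muratore \cite{HM}.

After the work recalled below, the problem is open only for three families of
classical type, consisting of Grassmannians of isotropic $k$-planes:
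\begin{equation}\label{E:families}
\begin{array}{c|c|c|c}
\text{type} & X & \text{range} & r\\ \hline
C & \IG(k,2n) & 2\le k\le n-1 & 2n+1-k\\
B & \OG(k,2n+1) & 2\le k\le n-1 & 2n-k\\
D & \OG(k,2n) & 2\le k\le n-2 & 2n-1-k
\end{array}
\end{equation}
From now on $X$ is a member of one of them. Our main result answers the question
for every $k$ and all sufficiently large $n$.

\subsection{Earlier work}
The ring $\QH(G/P)$ is semisimple when $G/P$ is minuscule or cominuscule
\cite{CMP}. This covers all Grassmannians of classical type outside
\eqref{E:families}. Chaput and Perrin \cite{CP} treated the adjoint and coadjoint
varieties. Among these, $\OG(2,2n+1)$ has semisimple quantum cohomology and
$\IG(2,2n)$ does not; see also \cite{CKMPS}. They also found an obstruction to
semisimplicity in terms of the degrees of the defining relations, which applies
to \eqref{E:families} when $r$ is odd. Galkin, Leung, Li and Xiong \cite{GLLX}
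gave an obstruction in terms of the Betti numbers summed modulo $r$. The last
four Grassmannians of exceptional type were settled by computer in \cite{HM}.

Small members of \eqref{E:families} can also be tested by computer. As far as we
know, however, $\OG(2,2n+1)$ is the only infinite sequence in \eqref{E:families}
for which semisimplicity has been proved.

\subsection{Resonance}
Let $k\bmod 2d$ denote the remainder in $[0,2d-1]$. We call $X$
\emph{resonant} if $r$ is odd, or if $r$ has an odd divisor $d$ such that
\begin{equation}\label{E:res}
d+2\ \le\ k\bmod 2d\ \le\
\begin{cases}2d-2&\text{in types $B$ and $C$,}\\ 2d-1&\text{in type $D$.}\end{cases}
\end{equation}
Only $d\le k-2$ can occur, so for fixed $k$ resonance is a periodic condition on
$n$. It is tabulated for small $k$ in Appendix~\ref{S:data}.

\begin{thm}\label{T:res}
If $X$ is resonant then $\QH(X)$ is not semisimple. In each of the three
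families, the proportion of resonant pairs $(k,n)$ with $n\le x$ tends to $1$ as
$x\to\infty$.
\end{thm}

The case of odd $r$ is not new, and is included because it needs no extra work.
Examples with even index are $\IG(7,16)$, $\OG(8,19)$ and $\OG(5,18)$.

\subsection{The classification}
Our main theorem is a converse to Theorem~\ref{T:res}.

\begin{thm}\label{T:main}
For every $k$ there is an integer $n_0(k)$ such that, for $n\ge n_0(k)$, the ring
$\QH(X)$ is semisimple if and only if $X$ is not resonant.
\end{thm}

For example, fix an odd $k$. Then $\QH(\IG(k,2n))$ is semisimple for all large $n$
such that $2n+1-k$ has no odd prime factor less than $k$, and this set of $n$ has
positive density. For small $k$ no lower bound on $n$ is needed.

\begin{thm}\label{T:small}
If $k\le4$ then $\QH(X)$ is semisimple if and only if $r$ is even. In particular
the rings of $\IG(3,2n)$, $\OG(3,2n)$ and $\OG(4,2n+1)$ are semisimple for all
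$n$ in the ranges \eqref{E:families}.
\end{thm}

\subsection{The method}
We rewrite the presentations of Buch, Kresch and Tamvakis \cite{BKT} as a single
equation for a polynomial $P(t)$ of degree $k$. The roots of $P$ then satisfy
equations of Bethe type, known in physics as Coulomb branch equations \cite{GSZ}.
A solution can be nonreduced for only two reasons: an auxiliary polynomial has
two opposite roots, or $P$ vanishes at $0$. Both are controlled by the fact that
the nonzero roots of $P$ are algebraic integers whose conjugates are small. The
first is excluded by a norm estimate. For the second we use Zhang's theorem on
small points in tori \cite{Zh}, in the manner familiar from problems of unlikely
intersection.

\subsection{What remains open}
We do not obtain the full classification. For each $k\ge5$, finitely many
nonresonant values of $n$ are left undecided, and we have not computed $n_0(k)$.
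We know of no nonresonant $X$ for which $\QH(X)$ fails to be semisimple.

\subsection{Organization}
Section~\ref{S:pres} derives the polynomial equation, and
Section~\ref{S:tangent} computes its tangent spaces. In Section~\ref{S:main} the
three theorems are deduced from two statements about the roots of $P$, namely
Theorems~\ref{T:sep} and~\ref{T:sym}. These are proved in Sections~\ref{S:sep}
and~\ref{S:sym}.

\section{Presentations}\label{S:pres}

For a polynomial or power series $f$ in one variable we write $\bar f(t)=f(-t)$.
The bar on a polynomial never denotes complex conjugation. We write $\ord f$ for
the order of vanishing at $0$.

\subsection{The schemes $Z(k,N)$}
Let $N>2k\ge0$ and $\eps=(-1)^N$. Define $Z(k,N)$ to be the scheme of pairs
$(P,R)$ of polynomials, where $P$ is monic of degree $k$, and $R$ has degree
$N-2k$, leading coefficient $(-1)^k$ and parity $\bar R=\eps R$, subject to
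\begin{equation}\label{E:main}
t^N=RP\bar P+\tfrac12(P+\eps\bar P).
\end{equation}
For type $D$ we need a variant. Let $Z_D(k,n)$ be the scheme of triples
$(P,R,\eta)$, with $P$ and $R$ of the shape just described for $N=2n$ and $\eta$
a scalar, subject to
\begin{equation}\label{E:mainD}
t^{2n}=RP\bar P+\tfrac12\,t\,(P-\bar P),\qquad R(0)=(-1)^n\eta^2,\qquad \eta P(0)=0.
\end{equation}

Both schemes are fibres of graded families. Put $n=\lfloor N/2\rfloor$, and put
$r=N-k$ in the first case and $r=2n-1-k$ in the second. Consider the generic
polynomials
\[
e(u)=1+e_1u+\dots+e_ku^k,\qquad \beta(u)=1+\beta_1u^2+\dots+\beta_{n-k}u^{2(n-k)}.
\]
Let $A$ be the $\C$-algebra generated by the $e_i$, the $\beta_i$ and an element
$\gamma$ of degree $r$, with relations given by the coefficients of
\begin{equation}\label{E:A}
\beta e\bar e+\gamma\bigl(u^re+(-u)^r\bar e\bigr)=1 .
\end{equation}
In the second case we adjoin $\eta$ and impose
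$\beta_{n-k}=(-1)^{n-k}\eta^2$ and $\eta e_k=0$. The substitution
$P=t^ke(1/t)$, $R=(-1)^kt^{N-2k}\beta(1/t)$ identifies the fibre
$\gamma=\frac12$ with $Z(k,N)$ or $Z_D(k,n)$ respectively.

\begin{lem}\label{L:flat}
The algebra $A$ is a free $\C[\gamma]$-module of finite positive rank. In
particular $Z(k,N)$ is finite and nonempty.
\end{lem}
\begin{proof}
Besides $\gamma$ there are $n$ generators, and there are $n$ homogeneous
relations. (In the second case we eliminate $\beta_{n-k}$, and the coefficient of
$u^{2n}$ in \eqref{E:A} is a multiple of $\eta e_k$.) For $\gamma=0$ the only
solution is $e=\beta=1$, with $\eta=0$. Hence the relations together with
$\gamma$ form a regular sequence, and the lemma follows.
\end{proof}

\subsection{The relations of Buch, Kresch and Tamvakis}
Let $\sigma_i$ be the Chern classes of the tautological quotient bundle on $X$,
for $i\le r-1$ in type $C$ and $i\le r$ in types $B$ and $D$. Put
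$\sigma(u)=\sum\sigma_iu^i$, and write $[u^i]f$ for the coefficient of $u^i$ in
$f$. In type $D$ let $\eta$ be the difference of the two special Schubert classes
of degree $n-k$.

The ring presentations of \cite[\S\S1--3]{BKT}, taken over $\C$ and written with
generating functions, are as follows. (The integer called $k$ in \cite{BKT} is our
$n-k$.) The graded quantum cohomology ring of $X$ is generated by $q$ and the
$\sigma_i$, together with $\eta$ in type $D$. The relations are
\begin{equation}\label{E:Q1}
[u^i]\,\sigma^{-1}=0\qquad(k<i<r)
\end{equation}
and the following, where $\kappa=\pm2$ is a constant.
\begin{itemize}
\item[$C$:] $[u^{2i}]\bigl(\sigma\bar\sigma+q(-u)^r\sigma\bigr)=0$ for $n-k<i\le n$.
\item[$B$:] $[u^r]\sigma^{-1}=\kappa q$, and $[u^{2i}]\sigma\bar\sigma=0$ for $n-k<i\le n$.
\item[$D$:] $[u^r]\sigma^{-1}=\kappa q$, and $[u^{2i}]\sigma\bar\sigma=0$ for $n-k<i<n$.
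In addition $[u^{2n-2k}]\sigma\bar\sigma=(-1)^{n-k}\eta^2$ and
$\eta\cdot[u^k]\sigma^{-1}=0$.
\end{itemize}
The determinants in \cite{BKT} are the coefficients of $\bar\sigma^{-1}$. The
alternating sums which appear there in types $B$ and $D$ are brought to the
above form by the identity $\bar\sigma\cdot\bar\sigma^{-1}=1$.

\begin{prop}\label{P:pres}
The spectrum of $\QH(X)$ is $Z(k,2n+1)$ in type $C$, is $Z(k,2n)$ in type $B$,
and is $Z_D(k,n)$ in type $D$.
\end{prop}
\begin{proof}
In $A[u]$ put $s=\beta\bar e+\gamma u^r$. Equation \eqref{E:A} gives
\[
se=1-\gamma(-u)^r\bar e,\qquad s\bar s=\beta+(-1)^r\gamma^2u^{2r}.
\]
Since $r>n\ge k$, we obtain
\begin{equation}\label{E:s}
s^{-1}\equiv e+\gamma(-u)^r \pmod{u^{r+1}},\qquad s\bar s\equiv\beta\pmod{u^{2n+2}}.
\end{equation}

In types $B$ and $D$ the degree of $s$ is at most $r$; in type $D$ this uses
$\eta e_k=0$. Send $\sigma$ to $s$, send $\kappa q$ to $(-1)^r\gamma$, and in
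type $D$ send $\eta$ to $\eta$. The relations hold by \eqref{E:s}.

In type $C$ send $\sigma$ to $s-\gamma u^r=\beta\bar e$, which has degree at most
$r-1$, and send $q$ to $2\gamma$. Then \eqref{E:Q1} holds by \eqref{E:s}. Moreover
\[
\sigma\bar\sigma+\gamma\bigl((-u)^r\sigma+u^r\bar\sigma\bigr)\equiv\beta\pmod{u^{2n+2}},
\]
and the left side is the even part of $\sigma\bar\sigma+q(-u)^r\sigma$. This gives
the remaining relations.

In each case we have a homomorphism from the graded quantum cohomology ring to
$A$. The congruences above show that its image contains the coefficients of $e$
and $\beta$, so it is surjective. The ring $A/(\gamma)$ is Borel's presentation of
$H^*(X,\C)$. By Lemma~\ref{L:flat} the source and target are therefore free of the
same rank over $\C[q]$, and the map is an isomorphism.
\end{proof}

Thus $\QH(X)$ is semisimple exactly when the corresponding finite scheme is
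reduced.

\subsection{Type $D$}
The scheme $Z_D(k,n)$ is assembled from schemes of the other two types.

\begin{lem}\label{L:D}
\begin{enumerate}
\item The open subscheme $P(0)\ne0$ of $Z_D(k,n)$ is isomorphic to the open
subscheme $P(0)\neq0$ of $Z(k,2n-1)$.
\item The open subscheme $\eta\ne0$ is an \'etale double cover of the open
subscheme $R(0)\ne0$ of $Z(k-1,2n-2)$.
\item The remaining points are nonreduced. They correspond bijectively to the
points of $Z(k,2n-1)$ with $P(0)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
On the closed subscheme $\eta=0$ we have $R=tR_1$, and division by $t$ turns
\eqref{E:mainD} into \eqref{E:main} for $(P,R_1)$ and $N=2n-1$. This proves (1) and
the bijection in (3). Where $\eta$ is invertible we have $P=tP_1$, and division by
$t^2$ gives \eqref{E:main} for $(P_1,-R)$ and $N=2n-2$. This proves (2). At a point
with $\eta=P(0)=0$, varying $\eta$ alone gives a nonzero tangent vector.
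\end{proof}

\section{Tangent spaces}\label{S:tangent}

\subsection{Removing the root $0$}
Let $Z^\times(l,M)\subset Z(l,M)$ be the open subscheme of pairs $(p,\rho)$ with
$p(0)\ne0$. When $l$ is odd we put
\[
\nu(p)=\ord(p-\bar p),
\]
which is an odd integer at most $l$.

\begin{lem}\label{L:zero}
Let $(P,R)\in Z(k,N)$. Write $P=t^jp$ with $p(0)\ne0$, and put $l=k-j$ and
$M=N-j$. Then $(p,(-t)^jR)\in Z^\times(l,M)$. If $j>0$ then $M$ is odd. If $j>0$
and $N-k$ is even, then $l$ is odd and $j+\ord R=\nu(p)$.
\end{lem}
\begin{proof}
Dividing \eqref{E:main} by $t^j$ gives
\[
t^M=(-t)^jR\,p\bar p+\tfrac12\bigl(p+(-1)^M\bar p\bigr).
\]
If $j>0$, evaluation at $0$ shows that $M$ is odd. If also $N-k=M-l$ is even, then
$l$ is odd. As $\nu(p)\le l<M$, the last claim follows by comparing orders at $0$.
\end{proof}

\subsection{A criterion for reducedness}
Let $\theta=t\,\frac{d}{dt}$. For $(p,\rho)\in Z^\times(l,M)$ put
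\[
v=\theta p-Mp .
\]
This polynomial has degree $l$, and $v(0)\ne0$. We call $p$ \emph{separated} if
$v$ and $\bar v$ have no common root.

\begin{prop}\label{P:tangent}
Let $(P,R)\in Z(k,N)$, and let $p$ be as in Lemma~\ref{L:zero}.
\begin{enumerate}
\item If $t^2$ divides both $P$ and $R$, then the point $(P,R)$ is nonreduced.
\item If $(P,R)$ is nonreduced and $p$ is separated, then $t^2$ divides both $P$ and $R$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $B=R\bar P+\frac12$. A tangent vector is a pair of polynomials $(F,G)$, with
$\deg F<k$, $\deg G<N-2k$ and $\bar G=\eps G$, such that
\begin{equation}\label{E:tan}
GP\bar P+BF+\eps\bar B\bar F=0 .
\end{equation}
Put $V=\theta P-NP=t^jv$ and $U=\theta R+NR$. Applying $\theta-N$ to
\eqref{E:main} gives
\begin{equation}\label{E:euler}
UP\bar P+BV+\eps\bar B\bar V=0 .
\end{equation}
Note that $\ord V=\ord P$ and $\ord U=\ord R$. Under the hypothesis of (1), the
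pair $(V/t^2,U/t^2)$ is therefore a nonzero tangent vector.

For (2), let $(F,G)$ be a nonzero tangent vector. Then $F\ne0$ by \eqref{E:tan}.
Put $W=F\bar V-\bar FV$. By \eqref{E:tan} and \eqref{E:euler}, both $BW$ and
$\bar BW$ are divisible by $P\bar P$. Now $B=\frac12$ at the roots of $\bar P$,
and $\bar B=\frac12$ at the roots of $P$. So $P\bar P$ divides $W$, and since
$\deg W<2k$ we get $W=0$.

Hence $h=F/V$ is an even rational function. Since $v$ and $\bar v$ are coprime,
$v$ divides $F$. As $\deg F<\deg V$, the function $h$ is a nonzero polynomial in
$t^{-2}$ without constant term. Subtracting $h$ times \eqref{E:euler} from
\eqref{E:tan} gives $G=hU$. Since $hV$ and $hU$ are polynomials, $t^2$ divides $V$
and $U$, and therefore divides $P$ and $R$.
\end{proof}

\subsection{Points with $P(0)=0$}

\begin{lem}\label{L:points}
Let $r=N-k$.
\begin{enumerate}
\item If $r$ is odd, then $(t^k,(-1)^kt^{N-2k})\in Z(k,N)$.
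\item Let $r$ be even, let $d$ be an odd divisor of $r$, and suppose that
$k\bmod 2d=d+j$ with $0<j<d$. Then $Z(k,N)$ has a point with $\ord P\ge j$ and
$\ord R\ge d-j$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate. For (2), the integers $l=(k-j)/d$ and $M=r/d+l$ are odd.
We have $dM=N-j>2k-j\ge2dl$, so $M>2l$. By Lemma~\ref{L:flat} there is a point
$(p,\rho)\in Z(l,M)$, and $\rho$ is an odd polynomial. Substitute $t^d$ for $t$ in
its equation and multiply by $t^j$. Since $N-j$ is odd, the result is
\eqref{E:main} for
\[
P=t^jp(t^d),\qquad R=(-t)^{-j}\rho(t^d). \qedhere
\]
\end{proof}

\begin{example}
For $\IG(7,16)$ take $P=t^2(t^5+1)$ and $R=-t^3$. Then $RP\bar P=t^{17}-t^7$ and
$\frac12(P-\bar P)=t^7$. This point of $Z(7,17)$ is nonreduced by
Proposition~\ref{P:tangent}(1).
\end{example}

\section{Proofs of the main theorems}\label{S:main}

\subsection{Two results on the roots}
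We shall prove the following statements in Sections~\ref{S:sep} and~\ref{S:sym}.

\begin{thm}\label{T:sep}
Let $(p,\rho)\in Z^\times(l,M)$. Then $p$ is separated if $M>2^{l^2}$, and also if
$l\le4$ and $M-l$ is even.
\end{thm}

\begin{thm}\label{T:sym}
For every odd $l$ there is an $M_0(l)$ with the following property. If
$M\ge M_0(l)$ is odd and $(p,\rho)\in Z^\times(l,M)$, then $p$ is a polynomial in
$t^{\nu(p)}$.
\end{thm}

\subsection{Deep points}
Given $X$, put $N=r+k$. Thus $N$ is $2n+1$, $2n$, $2n-1$ in types $C$, $B$, $D$.
We call a point $(P,R)\in Z(k,N)$ \emph{deep} if $\ord P\ge2$ and
\[
\ord R\ge2\ \text{ in types $B$ and $C$},\qquad \ord R\ge1\ \text{ in type $D$}.
\]
In type $D$ the integer $N$ is odd, so $R$ is odd, and $\ord P$ is even by
Lemma~\ref{L:zero}. In that case a point is therefore deep if and only if $P(0)=0$.

\begin{prop}\label{P:deep}
If there is a deep point then $\QH(X)$ is not semisimple. The converse holds
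provided that $r$ is even and either $k\le4$ or $r>2^{k^2}$.
\end{prop}
\begin{proof}
The first claim follows from Propositions~\ref{P:pres} and~\ref{P:tangent}(1) and
Lemma~\ref{L:D}(3).

For the converse, consider any point of $Z(k,N)$, or of $Z(k-1,2n-2)$ in type $D$.
Lemma~\ref{L:zero} attaches to it a point of $Z^\times(l,M)$ with $l\le k$ and
$M-l=r$. The polynomial $p$ is then separated by Theorem~\ref{T:sep}. By
Proposition~\ref{P:tangent}(2), the point is reduced unless $t^2$ divides $P$ and
$R$. This settles types $B$ and $C$. In type $D$ it shows that the two open
subschemes in Lemma~\ref{L:D} are reduced, and these cover $Z_D(k,n)$ when there
is no deep point.
\end{proof}

\subsection{Proof of Theorem~\ref{T:res}}
If $r$ is odd, the point of Lemma~\ref{L:points}(1) is deep, because $k\ge2$ and
$N-2k\ge2$. If $r$ is even and $d$ satisfies \eqref{E:res}, the point of
Lemma~\ref{L:points}(2) is deep. In both cases Proposition~\ref{P:deep} applies.

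For the density statement it suffices to consider pairs $(k,n)$ with $r$ even.
This fixes the parity of $k$. Let $d\ge5$ be prime. Then $k\bmod 2d$ lies in
$[d+2,2d-2]$ for $(d-3)/2$ residues of $k$ modulo $d$. For each of these, $d$
divides $r$ for one residue of $n$. The pairs with $n\le x$ equidistribute modulo
every fixed integer as $x\to\infty$. Hence the upper density of nonresonant pairs
is at most
\[
\prod_{d}\Bigl(1-\frac{d-3}{2d^2}\Bigr),
\]
where $d$ runs over any finite set of primes $\ge5$. These products are
arbitrarily small.

\subsection{Proof of Theorem~\ref{T:main}}
Let $n$ be so large that $r>2^{k^2}$ and $r\ge M_0(l)$ for all odd $l\le k$.
Suppose that $\QH(X)$ is not semisimple. We must show that $X$ is resonant, and we
may assume that $r$ is even. By Proposition~\ref{P:deep} there is a deep point
$(P,R)$. With the notation of Lemma~\ref{L:zero}, the integers $l$ and $M$ are odd,
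and $d=\nu(p)=j+\ord R$.

By Theorem~\ref{T:sym}, $p$ is a polynomial in $t^d$. So $l$ is an odd multiple of
$d$, and $k\bmod 2d=d+j$. Since the point is deep, \eqref{E:res} holds.

It remains to show that $d$ divides $r$. Let $z$ be a root of $p$ and let
$\zeta^d=1$. Then $\zeta z$ is also a root, and \eqref{E:main} gives
\[
(\zeta z)^M=-\tfrac12p(-\zeta z)=-\tfrac12p(-z)=z^M .
\]
Thus $d$ divides $M$, and hence divides $r=M-l$.

\subsection{Proof of Theorem~\ref{T:small}}
By Theorem~\ref{T:res} we may assume that $r$ is even. A deep point would satisfy
$j+\ord R=\nu(p)\le k-j$ by Lemma~\ref{L:zero}, so that $k\ge 2j+\ord R\ge5$.
There is therefore no deep point, and Proposition~\ref{P:deep} applies.

\section{The size of the roots}\label{S:sep}

This section proves Theorem~\ref{T:sep}. Fix $(p,\rho)\in Z^\times(l,M)$, and write
\[
p=t^l+c_1t^{l-1}+\dots+c_l=\prod_{i=1}^l(t-z_i),\qquad
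\Delta=\prod_{i<j}(z_i+z_j).
\]
For $l\le1$ the polynomial $p$ is clearly separated.

\subsection{The Bethe equations}
Evaluating \eqref{E:main} at $z_i$ gives
\begin{equation}\label{E:bethe}
z_i^M=\frac{(-1)^{M-l}}{2}\prod_{j=1}^l(z_i+z_j),\qquad\text{that is,}\qquad
z_i^{M-1}=\pm\prod_{j\ne i}(z_i+z_j).
\end{equation}

\begin{lem}\label{L:house}
The $z_i$ are algebraic integers, and all their conjugates have absolute value at
most $2^{(l-1)/(M-l)}\le2$. Moreover $\Delta\ne0$ and $c_l^{M-1}=\pm\Delta^2$.
\end{lem}
\begin{proof}
Take any valuation of $\C$, and let $\mu$ be the least valuation of a root. Then
\eqref{E:bethe} gives $(M-1)\mu\ge(l-1)\mu$, so $\mu\ge0$. The $z_i$ lie in every
valuation ring, and so are integral over $\Z$.

If $H=\max|z_i|$, then \eqref{E:bethe} gives $H^{M-1}\le(2H)^{l-1}$. The scheme
$Z^\times(l,M)$ is defined over $\Q$, so the same bound holds for all conjugates.
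The last statement follows by multiplying the equations \eqref{E:bethe}.
\end{proof}

Since $\Delta$ is a nonzero algebraic integer, one of its conjugates has absolute
value at least $1$. Separatedness is invariant under Galois conjugation, so for
the rest of this section we may assume that
\begin{equation}\label{E:Delta}
|\Delta|\ge1 .
\end{equation}

\subsection{Large $M$}
Let $l\ge2$ and suppose that $v(w)=v(-w)=0$. Then $w\ne0$. Either $w$ is a root of
$p$, or $\sum_i w/(w-z_i)=M$. In both cases there is an $i$ with
$|w-z_i|\le l|w|/M$. Likewise there is a $j$ with $|w+z_j|\le l|w|/M$.

As $l/M<\frac12$, we have $i\ne j$ and $|w|\le2|z_i|\le4$. Hence
$|z_i+z_j|\le 8l/M$. The other factors of $\Delta$ have absolute value at most $4$,
so
\[
1\le|\Delta|\le 4^{\binom l2-1}\cdot\frac{8l}{M}
=\frac{2l\cdot2^{l^2-l}}{M}\le\frac{2^{l^2}}{M}.
\]
This proves the first half of Theorem~\ref{T:sep}.

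\subsection{Degrees two and three}
Write $-v=\sum v_it^{l-i}$, so that $v_i=(M-l+i)c_i$ with $c_0=1$. A common root of
$v$ and $\bar v$ is a nonzero common root of the even and odd parts of $v$.

If $l=2$, such a root forces $c_1=0$, contradicting $\Delta\ne0$.

If $l=3$, it forces $v_1v_2=v_0v_3$, that is,
\[
(M-1)(M-2)c_1c_2=M(M-3)c_3 .
\]
Since $\Delta=c_3-c_1c_2$, this says that $c_3=K\Delta$ with $K=\binom{M-1}2>1$.
Lemma~\ref{L:house} then gives $c_3^{M-3}=\pm K^{-2}$, which is impossible for an
algebraic integer.

\subsection{Degree four}
Let $l=4$, so that $M\ge10$ is even. A common root of $v$ and $\bar v$ forces
$v_1v_2v_3-v_0v_3^2-v_1^2v_4=0$. Using $\Delta=c_1c_2c_3-c_3^2-c_1^2c_4$, this becomes
\begin{equation}\label{E:four}
(M-1)(M-2)(M-3)\,\Delta+2(M-1)\,c_3^2+2(M-3)\,c_1^2c_4=0 .
\end{equation}
By Lemma~\ref{L:house}, both $|c_3^2|$ and $|c_1^2c_4|$ are at most
$16\cdot2^{18/(M-4)}$. With \eqref{E:Delta} we obtain
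\[
(M-1)(M-3)\le64\cdot2^{18/(M-4)} .
\]
For $M\ge16$ the left side is at least $195$ and the right side is less than
$182$, a contradiction.

In the remaining cases $M=10,12,14$, the number $M-3$ is a power of an odd prime.
Let $\mathfrak p$ be a prime of $\Q(z_1,\dots,z_4)$ above that prime. By
\eqref{E:four} we have $c_3\equiv0\pmod{\mathfrak p}$.

Equation \eqref{E:main} reads $t^M=\rho p\bar p+t^4+c_2t^2+c_4$. So $\rho$ has
integral coefficients, and $\rho(0)c_4=-1$. In particular $c_4$ is a unit. The same
equation shows that $p$ divides $t^M+c_1t^3+c_3t$. Modulo $\mathfrak p$, therefore,
$p$ divides $t^{M-3}+c_1$, which is a power of a linear polynomial. Hence
$p\equiv(t-z)^4$ with $z\not\equiv0$, and $c_3\equiv-4z^3\not\equiv0$. This
contradiction completes the proof of Theorem~\ref{T:sep}.

\section{The symmetry of the roots}\label{S:sym}

This section proves Theorem~\ref{T:sym}. We use the following theorem of Zhang
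\cite{Zh}; see also \cite[Chapter 4]{BG}.

\begin{thm}\label{T:zhang}
Let $Y$ be an irreducible closed subvariety of $\Gm^l$ over $\overline\Q$. Suppose
that, for every $\delta>0$, the points of $Y(\overline\Q)$ whose coordinates all
have absolute logarithmic Weil height less than $\delta$ are Zariski dense in $Y$.
Then $Y$ is the translate of a subtorus by a torsion point.
\end{thm}

\begin{lem}\label{L:simple}
If $p$ is separated, then its roots are simple.
\end{lem}
\begin{proof}
Let $z$ be a multiple root. Then $v(z)=0$. By \eqref{E:main}, the polynomial
$t^M-\frac12(-1)^M\bar p$ is divisible by $p$, so it vanishes to second order at
$z$. Applying $\theta-M$ gives $\bar v(z)=0$.
\end{proof}

\subsection{A torsion coset}
Fix an odd $l$ and suppose that Theorem~\ref{T:sym} fails. Then there is an
infinite sequence of counterexamples, indexed by distinct odd integers
$M>2^{l^2}$. Let $z^{(M)}\in\Gm^l(\overline\Q)$ be the vector of roots of the
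$M$-th one.

Let $Y$ be minimal among the closed subsets of $\Gm^l$ that contain infinitely many
terms of the sequence, and discard the terms outside $Y$. Then $Y$ is irreducible,
and each proper closed subset of $Y$ contains only finitely many terms. By
Lemma~\ref{L:house} the heights of the coordinates tend to $0$. So
Theorem~\ref{T:zhang} applies, and we may identify $Y$ with a torus $S$ in such a
way that the coordinate functions are
\[
z_i=\omega_i\chi_i\qquad(1\le i\le l).
\]
Here the $\omega_i$ are roots of unity, and the $\chi_i$ generate the character
group of $S$. By Theorem~\ref{T:sep} and Lemmas~\ref{L:house} and~\ref{L:simple},
none of the functions $z_i\pm z_j$ with $i\ne j$ vanishes identically on $S$.

We put two indices $i$ and $j$ in the same \emph{class} if $\chi_i=\chi_j$.

\begin{prop}\label{P:classes}
There is an integer $d$ such that, in each class, the $\omega_i$ form a coset of
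the group $\mu_d$ of $d$-th roots of unity.
\end{prop}

The proof is given in the next two subsections. It uses the functions
$f_i=\prod_{j=1}^l(z_i+z_j)$ on $S$. By \eqref{E:bethe},
\begin{equation}\label{E:f}
f_i=2z_i^M\quad\text{at the point }z^{(M)}.
\end{equation}

\subsection{The case of one class}
Consider one term of the sequence. All its roots $z_i$ have the same absolute value
$a$, so by \eqref{E:f} all the $f_i$ have the same absolute value too. The complex
conjugate of $z_i+z_j$ is $a^2(z_i+z_j)/z_iz_j$, and hence
\[
|f_i|^2=\frac{a^{2l}f_i^2}{z_i^l\,z_1\cdots z_l}.
\]
Therefore $f_i^2=Cz_i^l$ for a constant $C\neq0$ independent of $i$.

Since $f_i=-\bar p(z_i)$, the polynomial $\bar p^2-p^2-Ct^l$ vanishes at every
$z_i$. It is odd, so it vanishes at the $2l$ distinct points $\pm z_i$. Its degree
is less than $2l$, so it is zero. Thus $(\bar p-p)(\bar p+p)=Ct^l$. As $\bar p-p$
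has degree $l$, we get $p=t^l+c_l$. This proves Proposition~\ref{P:classes} with
$d=l$.

\subsection{The case of several classes}

\begin{lem}\label{L:linear}
For each prime divisor $D$ of $S$ there is a homomorphism $\lambda$ from the
character group of $S$ to $\Z$ such that $\ord_Df_i=\lambda(\chi_i)$ for all $i$.
\end{lem}
\begin{proof}
Suppose that $\prod\chi_i^{b_i}=1$. By \eqref{E:f}, the rational function
$\prod f_i^{b_i}$ takes the value $2^{\sum b_i}(\prod\omega_i^{b_i})^M$ at
$z^{(M)}$. These values lie in a finite set, so one of them is taken at infinitely
many terms. The function is therefore constant, and $\sum b_i\ord_Df_i=0$.
\end{proof}

Fix two classes, with characters $\chi\ne\chi'$. Let $\psi$ be a primitive
character of which $\chi'/\chi$ is a power. Let $I$ be the set of indices $i$ such
that $\chi_i=\chi\psi^{a_i}$ for some $a_i\in\Z$. For $c\in\overline\Q^\times$ put
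\[
x_i=\omega_ic^{a_i},\qquad m_i(c)=\#\{j\in I: x_j=-x_i\}\qquad(i\in I).
\]
Note that $x_j=-x_i$ implies $a_j\ne a_i$, since $z_i+z_j$ is not identically zero.

\begin{lem}\label{L:const}
For each $c$, the number $m_i(c)$ is independent of $i\in I$.
\end{lem}
\begin{proof}
The divisor $D=\{\psi=c\}$ is prime. Let $i\in I$. If $j\notin I$ then
$\chi_j/\chi_i$ is not constant on $D$, so $z_i+z_j$ does not vanish along $D$. If
$j\in I$ then $z_i+z_j$ vanishes along $D$ exactly when $x_j=-x_i$, and it does so
to first order. By Lemma~\ref{L:linear},
\[
m_i(c)=\ord_Df_i=\lambda(\chi)+a_i\lambda(\psi).
\]

Suppose that $\lambda(\psi)\ne0$, so that $m_i(c)$ determines $a_i$. If $x_i=x_j$
then $m_i(c)=m_j(c)$. Hence $a_i=a_j$ and $z_i=z_j$ identically, so $i=j$. Thus the
$x_i$ are distinct, and every $m_i(c)$ is $0$ or $1$. The $a_i$ are not all equal,
so some $m_i(c)$ is $1$. The index $j$ with $x_j=-x_i$ then has $m_j(c)=1$, which
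gives $a_j=a_i$. This is a contradiction.
\end{proof}

For $i,j\in I$, the equation $\omega_jc^{a_j}=-\omega_ic^{a_i}$ has exactly
$|a_i-a_j|$ solutions $c$. Summing Lemma~\ref{L:const} over $c$, we find that the
function
\[
\varphi(a)=\sum_{j\in I}|a-a_j|
\]
takes the same value at all the $a_i$. But $\varphi$ is convex and has a corner at
each $a_i$, so it cannot take the same value at three of them. Thus $I$ is the
union of the two given classes.

Let $\Omega$ and $\Omega'$ be the sets of roots of unity $\omega_i$ in these two
classes. Take any $i$ in the first class and any $j$ in the second, and choose $c$
with $x_j=-x_i$. By Lemma~\ref{L:const}, every $x_h$ with $h\in I$ has an opposite,
which necessarily belongs to the other class. Hence
$c^{a_i}\Omega=-c^{a_j}\Omega'$, that is,
\[
\omega_i^{-1}\Omega=\omega_j^{-1}\Omega'.
\]
It follows that the finite set $\omega_i^{-1}\Omega$ is independent of $i$. It is
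therefore a group $\mu_d$, and both $\Omega$ and $\Omega'$ are cosets of it. The
two classes were arbitrary, so this proves Proposition~\ref{P:classes}.

\subsection{Proof of Theorem~\ref{T:sym}}
Let $J$ contain one index from each class. By Proposition~\ref{P:classes}, the
integer $d$ divides $l$, so it is odd, and for every term of the sequence
\[
p=\prod_{i\in J}(t^d-z_i^d).
\]
The coefficient of $t^d$ in $p$ is $-p(0)\sum_{i\in J}z_i^{-d}$. The characters
$\chi_i^{-d}$ for $i\in J$ are distinct, hence linearly independent. So this
coefficient is a nonzero function on $S$, and it vanishes at only finitely many
terms. For all other terms $\nu(p)=d$, and $p$ is a polynomial in $t^d$. This
contradicts the choice of the sequence.

\appendix
\section{Resonance for small $k$}\label{S:data}

The index $r$ is even when $k$ is odd in types $C$ and $D$, and when $k$ is even in
type $B$. In the cases below, $X$ is resonant if and only if $r$ is divisible by
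one of the listed numbers. A dash means that $X$ is never resonant.
\[
\begin{array}{|l||c|c|c|c|c|}\hline
k & 3&5&7&9&11\\ \hline\hline
\IG(k,2n) & - & - & 5 & 7 & 7,\ 9\\ \hline
\OG(k,2n) & - & 3 & 5 & 5,\ 7 & 3,\ 7\\ \hline
\end{array}
\]
\[
\begin{array}{|l||c|c|c|c|c|c|}\hline
k & 2&4&6&8&10&12\\ \hline\hline
\OG(k,2n+1) & - & - & - & 5 & 7 & 7,\ 9\\ \hline
\end{array}
\]

\end{document}
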